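\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\indeg}{in}
\DeclareMathOperator{\outdeg}{out}
\newcommand{\mread}{\mathsf{read}}
\newcommand{\mreset}{\mathsf{reset}}
\newcommand{\mopen}{\mathsf{open}}
\newcommand{\mclose}{\mathsf{close}}
\newcommand{\mclean}{\mathsf{clean}}
\newcommand{\mup}{\mathsf{up}}
\newcommand{\mdown}{\mathsf{down}}

\title{\scshape The maximal running time of majority dynamics}
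\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the longest time majority dynamics can take to become periodic on a graph with $n$ vertices is $\Theta(n^2)$. This closes the gap between the classical upper bound and the lower bound $\Omega(n^2/\log^2 n)$ of Frischknecht, Keller and Wattenhofer. On the same graphs, the minority process (local search for a maximum cut) takes quadratic time under every schedule. For both processes, the maximal time becomes $\Theta(Wn^2)$ with integer edge weights up to $W\le 2^{n/1000}$, and $2^{n-o(n)}$ with arbitrary positive weights.
\end{abstract}

\section{Introduction}
\subsection{Background}
Majority dynamics is one of the simplest models of opinion formation on a network. Every vertex holds one of two opinions and, in each round, all vertices adopt the opinion that prevails among their neighbours. Goles and Olivos \cite{GO} and Poljak and S\r{u}ra \cite{PS} proved that on a finite graph the process ends up with period one or two. The basic extremal problem is to find how long this can take. An energy argument bounds the time linearly in the number of edges \cite{GFP,PT}, and hence by $O(n^2)$ on $n$ vertices. To our knowledge, the slowest known example is that of Frischknecht, Keller and Wattenhofer \cite{FKW}, which lasts $\Omega(n^2/\log^2n)$ rounds.

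In the closely related minority process, a vertex may switch if it agrees with most of its neighbours, and a scheduler decides the order of the switches. Papp and Wattenhofer \cite{PW} constructed, for each $\varepsilon>0$, graphs on which every schedule takes $\Omega(n^{2-\varepsilon})$ steps, the upper bound being quadratic again. Once edges carry weights, both models are instances of Hopfield networks \cite{Hop} and can take exponential time \cite{HakenLuby,GM,KPW}, even under every schedule in the minority case \cite{SY,MT}. The largest lower bound we are aware of is $2^{n/3}$, obtained by Goles and Mart\'inez \cite{GM} with weights of both signs, while the trivial upper bound is $2^n$.

\subsection{Model and results}
We treat integer weights as multiple edges. For $W\in\{1,2,\dots\}\cup\{\infty\}$, a \emph{$W$-graph} is a finite loopless multigraph in which the number $w_{uv}$ of edges between any two vertices is at most $W$. Thus, $1$-graphs are simple graphs. A \emph{colouring} is a map from the vertex set to $\{-1,1\}$. Started from a colouring $x_0$, \emph{majority dynamics} is given by
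\[
x_{t+1}(v)=\sgn\Big(\sum_u w_{uv}x_t(u)\Big),
\]
with $x_{t+1}(v)=x_t(v)$ if the sum vanishes. Its \emph{running time} is the least $t$ with $x_{t+2}=x_t$. We write $T_W(n)$ for the maximum running time over all $W$-graphs on $n$ vertices and all initial colourings.

Call an edge \emph{charged} if its ends have the same colour. The \emph{excess} of a vertex $v$ in a colouring $x$ is the number of charged edges at $v$ minus the number of uncharged ones, that is,
\[
h_x(v)=\sum_u w_{uv}x(u)x(v).
\]
The \emph{minority process} repeatedly flips the colour of a vertex of positive excess. Such a flip enlarges the cut between the colour classes by $h_x(v)$. A sequence of colourings $y_0,\dots,y_T$ is a \emph{forced run} of length $T$ if, for each $t<T$, the colouring $y_{t+1}$ arises from $y_t$ by flipping a vertex of positive excess, all other vertices have negative excess in $y_t$, and all vertices have negative excess in $y_T$. In a forced run, the scheduler never has a choice. We write $S_W(n)$ for the maximum length of a forced run in a $W$-graph on $n$ vertices.

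The results above leave the following open.

\begin{question}\label{q}
Are $T_1(n)$ and $S_1(n)$ of order $n^2$? What are the exponential growth rates of $T_\infty(n)$ and $S_\infty(n)$?
\end{question}

We answer both parts. The first is the case $W=1$ of our main theorem.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and all integers $W$ with $1\le W\le 2^{n/1000}$,
\[
\frac{Wn^2}{5000}\le S_W(n)\le T_W(n)\le W\binom n2 .
\]
\end{theorem}

\begin{theorem}\label{thm:exp}
As $n\to\infty$,
\[
2^{\,n-O(n\log\log n/\log n)}\le S_\infty(n)\le T_\infty(n)\le 2^n .
\]
\end{theorem}

In particular, local search for a maximum weighted cut can be essentially as slow as exhaustive search, whatever the pivoting rule. No ties occur in our examples, so the lower bounds hold under any tie-breaking convention. We do not determine the leading constant in Theorem~\ref{thm:main}, and the numbers $5000$ and $1000$ were chosen to keep the argument short.

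\subsection{Outline of the proof}
We adapt the method by which Hartarsky and Lichev \cite{HL} found the order of the maximal running time of hypergraph bootstrap percolation. They single out \emph{sequential} configurations, which make one move per step and can be run from either end. Auxiliary vertices then glue an odd number of runs in alternating directions so that the result is again sequential, which allows an induction. Our sequential graphs flip one vertex per step and finish with all colours reversed. A second run therefore leads back to the initial colouring, and we glue three runs of the same graph with the help of six auxiliary paths (see Figure~\ref{fig}).

The new difficulty is that every flip uses up charged edges, so a graph has to be recharged from outside before it can run again. Recharging gadgets already appear in \cite{FKW,PW}, and nested repetition underlies the exponential examples cited above. To reach $n^2$, however, we must glue $\Theta(\log n)$ times with only a constant factor lost in total. We achieve this by giving every flip excess exactly $1$. A run of length $T$ then needs only $T+1$ charged edges from outside, which $O(\sqrt T)$ vertices can supply in a simple graph. Each gluing roughly triples $T$, so the numbers of added vertices form a geometric series with sum $O(\sqrt T)$.

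For Theorem~\ref{thm:exp} we can afford only about one vertex per doubling of the time. In Section~\ref{sec:exp}, almost all vertices store the digits of a counter, and the digits share a small number of auxiliary paths. Such a path is run forwards to change a digit and then backwards to be ready for reuse, much as in Bennett's reversible computation \cite{Ben}.

\section{Proof of Theorem~\ref{thm:main}}
We first dispose of the easy inequalities in both theorems. The upper bound is the standard one \cite{GFP,PT}, and we recall its proof.

\begin{lemma}\label{lem:easy}
For all $n\ge 2$ and $W$, we have $S_W(n)\le T_W(n)\le\min\{W\binom n2,2^n\}$.
\end{lemma}
\begin{proof}
Extend a forced run $y_0,\dots,y_T$ by $y_t=y_T$ for $t>T$. Then $y_{t+1}(v)=-\sgn(\sum_uw_{uv}y_t(u))$ for all $t$ and $v$, so $x_t=(-1)^ty_t$ follows majority dynamics. As the cut grows strictly up to time $T$, the running time is $T$.

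Now consider majority dynamics on a multigraph with $e$ edges. Let $A$ be the matrix $(w_{uv})$ with an additional $1$ on the diagonal for each vertex of even degree. All entries of $Ax_t$ are odd and $x_{t+1}=\sgn(Ax_t)$. Hence $E_t=x_{t+1}^{\top}Ax_t=\|Ax_t\|_1$ lies in $[n,n+2e]$. By symmetry of $A$, we have $E_{t+1}-E_t=(x_{t+2}-x_t)^{\top}Ax_{t+1}$, which is at least $2$ whenever $x_{t+2}\neq x_t$. So the running time is at most $e$. No colouring can repeat before the process becomes periodic, which gives the bound $2^n$.
\end{proof}

The next definition describes a graph that performs a forced run when it receives charged edges from outside, and signals the end of the run along a single edge.

\begin{definition}\label{def:seq}
Let $H$ be a multigraph with a colouring $x$, and let $d\colon V(H)\to\{0,1,2,\dots\}$ be a function, called the \emph{demand}. Given a sequence of vertices $Z=(z_1,\dots,z_T)$, let $x_t$ be obtained from $x$ by flipping $z_1,\dots,z_t$ in turn, and set
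\[
\hat h_t(v)=h_{x_t}(v)+\big(d(v)-\mathbf 1_{v=z_T}\big)\,x(v)x_t(v).
\]
We say that $(H,x,d)$ is \emph{$Z$-sequential}, of \emph{length} $T$, if:
\begin{enumerate}[(i)]
\item $\hat h_t(z_{t+1})=1$ for all $t\in[0,T-1]$, and $\hat h_t(v)\le-1$ for all other pairs $(t,v)$ with $t\in[0,T]$;
\item $x_T=-x$;
\item $x(z_1)=x(z_T)$, $d(z_1)\ge1$, and $z_T$ occurs only once in $Z$.
\end{enumerate}
\end{definition}

Note that $\hat h_t(v)$ is the excess of $v$ after adding \emph{virtual edges} to frozen vertices: $d(v)$ edges from each $v$ to vertices of colour $x(v)$, and one edge from $z_T$ to a vertex of colour $-x(z_T)$. If $(H,x,d)$ is $Z$-sequential, then so is $(H,-x,d)$, and by (ii) its run restores the colouring $x$. This makes the following gluing possible.

\begin{proposition}\label{prop:glue}
Let $(H,x,d)$ be sequential of length $T$ and total demand $D=\sum_vd(v)$, where $H$ is a $W$-graph and $W<\infty$. Let $N$ be a positive integer with
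\[
\max_v d(v)\le NW\qquad\text{and}\qquad 3D/N+16\le NW.
\]
Then there is a sequential $(H',x',d')$ of length $3T+12N$ and total demand $3D+12N-2$ such that $H'$ is a $W$-graph on $|V(H)|+12N$ vertices and $\max_vd'(v)\le NW$.
\end{proposition}

To iterate it, fix $W<\infty$ and define
\[
D_0=2,\qquad N_\ell=\big\lceil\sqrt{3D_\ell/W}\,\big\rceil+16,\qquad D_{\ell+1}=3D_\ell+12N_\ell-2 .
\]

\begin{proposition}\label{prop:iterate}
For every $L\ge0$ there is a sequential $(H,x,d)$ of length $D_L-1$ and total demand $D_L$ such that $H$ is a $W$-graph on $1+12\sum_{\ell<L}N_\ell$ vertices and $\max_vd(v)\le N_LW$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:iterate} assuming Proposition~\ref{prop:glue}]
For $L=0$, take a single vertex $z$ with $d(z)=2$ and $Z=(z)$, so that $\hat h_0(z)=1$ and $\hat h_1(z)=-1$. To pass from $L$ to $L+1$, observe that
\begin{equation}\label{eq:N}
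3D_L/N_L+16\le\sqrt{3D_LW}+16\le N_LW .
\end{equation}
So Proposition~\ref{prop:glue} applies with $N=N_L$. The new length is $3(D_L-1)+12N_L=D_{L+1}-1$, and the new demands are at most $N_LW\le N_{L+1}W$.
\end{proof}

We will repeatedly distribute edges by \emph{round robin}. Suppose that certain vertices request at most $NW$ edges each, and $F$ edges in total, from a set $P$ of $N$ other vertices. List the requests so that those of each vertex are consecutive, and assign them to the elements of $P$ in cyclic order. Then no pair is joined by more than $W$ edges, and each element of $P$ gets at most $F/N+1$ edges. By choosing where to start, we may also have one prescribed request served by one prescribed element of $P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:easy}, only the first inequality remains. Let $L$ be maximal with $D_L\le Wn^2/1600$, and take $(H,x,d)$ from Proposition~\ref{prop:iterate}. We make its virtual edges real. Add sets $P_1$ and $P_{-1}$ of $N_L$ vertices each, coloured $1$ and $-1$ respectively, and join each vertex of $P_1$ to each vertex of $P_{-1}$ by $W$ edges. Give each $v\in V(H)$ exactly $d(v)$ edges to $P_{x(v)}$ by round robin, and give $z_T$ one edge to $P_{-x(z_T)}$. Each new vertex has $N_LW$ uncharged edges to the opposite set and at most $D_L/N_L+2$ other edges. By \eqref{eq:N}, its excess is always negative. We thus obtain a forced run of length $D_L-1$ in a $W$-graph. The run remains forced if we attach any number of leaves of colour $-1$ to a vertex of $P_1$.

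Since $D_{\ell+1}\ge3D_\ell$, we have $N_\ell\le3^{(\ell-L+1)/2}n/40+17$ for $\ell\le L$, as well as $L\le\log_3(Wn^2)$. Hence, before adding leaves, the number of vertices is
\[
1+12\sum_{\ell<L}N_\ell+2N_L\le\Big(\frac{12}{1-3^{-1/2}}+2\sqrt3\Big)\frac n{40}+204L+35\le0.8n+0.13n+O(\log n),
\]
which is at most $n$ for large $n$. Finally, $Wn^2/1600<D_{L+1}\le3D_L+n$ for large $n$, so
\[
S_W(n)\ge D_L-1\ge\frac{Wn^2}{4800}-n\ge\frac{Wn^2}{5000}.\qedhere
\]
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth,x=2cm,y=1cm]
\foreach \i in {0,...,5} \node[draw,minimum width=1.1cm] (B\i) at (\i,1.6) {$B_{\i}$};
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5} \draw[->,very thick] (B\i)--(B\j);
\draw (-0.3,-0.3) rectangle (5.3,0.3);
\node at (2.5,0) {$H$};
\foreach \i in {0,2,4} \draw[->,very thick] (B\i)--(\i,0.3);
\foreach \i in {1,3,5} \draw[->] (\i,0.3)--(B\i);
\end{tikzpicture}
\caption{The gluing in Proposition~\ref{prop:glue}. Thick arrows stand for many edges and thin arrows for single edges leaving $z_T$. The paths $B_0,B_2,B_4$ each power one run of $H$, while $B_1,B_3,B_5$ wait for that run to end.}
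\label{fig}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Let $(H,x,d)$ be $Z$-sequential. Reversing all colours if necessary, assume $x(z_1)=x(z_T)=1$. For $j\ge1$, write $\sigma_j=(-1)^{j-1}$.

\medskip\noindent\emph{Construction.}
Add six paths $B_0,\dots,B_5$ with $2N$ vertices each, where $B_i$ goes from $a_i$ to $b_i$. Extend $x$ to $x'$ by colouring each path alternately, with
\[
\big(x'(a_0),\dots,x'(a_5)\big)=(1,-1,-1,1,1,-1).
\]
Then $x'(b_i)=-x'(a_i)$, and each path has $N$ vertices of each colour. The new sequence is the concatenation
\[
Z'=B_0,\ Z,\ B_1,\ B_2,\ Z,\ B_3,\ B_4,\ Z,\ B_5 .
\]
For bookkeeping, we orient the new edges. They are of four types.
\begin{enumerate}[(a)]
\item The edges of each $B_i$, oriented towards $b_i$.
\item One edge from $z_T$ to each of $a_1,a_3,a_5$.
\item For $j=1,2,3$, each $v\in V(H)$ receives $d(v)$ edges from vertices of $B_{2j-2}$ of initial colour $-\sigma_jx(v)$. One of those received by $z_1$ comes from $b_{2j-2}$.
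\item For $i=5,4,\dots,1$, each $v\in B_i$ receives $f(v)$ edges from vertices of $B_{i-1}$ of initial colour $-x'(v)$. For $i\in\{2,4\}$, one of those received by $a_i$ comes from $b_{i-1}$.
\end{enumerate}
Edges of types (c) and (d) are distributed by round robin within each colour class, and the prescribed vertices have the required colours. We set $d'(v)=f(v)$ on $B_0$ and $d'=0$ elsewhere. The corresponding virtual edges count as entering $B_0$, and the virtual edge at $b_5$ counts as leaving it. The numbers $f(v)$ are chosen successively on $B_5,\dots,B_0$ so that
\begin{equation}\label{eq:balance}
\indeg(v)=\outdeg(v)+1\quad\text{for every new vertex }v,
\end{equation}
where $\indeg$ and $\outdeg$ denote in- and out-degree. Every new vertex has an outgoing edge and at most one incoming edge of type (a) or (b), so $f(v)\ge1$.

Let $F_i=\sum_{v\in B_i}f(v)$ for $i\le5$, and $F_6=1$. Summing \eqref{eq:balance} over $B_i$ gives
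\[
F_i+\mathbf 1_{i\text{ odd}}=F_{i+1}+D\cdot\mathbf 1_{i\text{ even}}+2N .
\]
Therefore $F_0=3D+12N-2$, and at most $F_0$ edges of types (c) and (d) leave any one path. Round robin assigns at most $F_0/N+2$ of them to a single vertex $v$. Hence $f(v)\le\outdeg(v)+1\le F_0/N+4\le3D/N+16\le NW$. This justifies each successive use of round robin and bounds $d'$. Edges of different types never join the same pair, so the resulting graph $H'$ is a $W$-graph.

Every vertex occurs an odd number of times in $Z'$, and $x'(a_0)=x'(b_5)=1$. So (ii) and (iii) hold, and it remains to check (i). By a \emph{moment} we mean one of the colourings produced by $Z'$. For $j=1,2,3$, \emph{run $j$} consists of the $T+1$ moments from just after the flip of $b_{2j-2}$ to just before the flip of $a_{2j-1}$. It takes $H$ from $\sigma_jx$ to $-\sigma_jx$. Below, excesses include the virtual edges of $H'$.

\medskip\noindent\emph{Old vertices.}
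The neighbours of $v\in V(H)$ along edges of type (c) form three groups, with initial colours $-x(v),x(v),-x(v)$. During run $j$, exactly the first $j$ groups have been flipped, so their colours sum to $\sigma_jd(v)x(v)$, counted with multiplicity. The vertices $a_1,a_3,a_5$ have initial colours $-1,1,-1$, and exactly the first $j-1$ of them have been flipped, so their colours sum to $-\sigma_jx(z_T)$. Thus, throughout run $j$, the new edges act exactly as the virtual edges of $(H,\sigma_jx,d)$, and the old vertices satisfy (i).

At any other moment, let $j\in[1,4]$ be such that exactly $j-1$ runs are over. Then $H$ has the colouring $\sigma_jx$, and the colours of $a_1,a_3,a_5$ again sum to $-\sigma_jx(z_T)$. Two of the three groups at $v$ cancel each other, and the remaining one, which lies in $B_{2j-2}$ (in $B_4$ if $j=4$), contributes at most $d(v)$ to the excess. For $v=z_1$ it contributes at most $d(v)-2$, because the edge from the last vertex of that path is uncharged. Hence the excess is at most $\hat h_0(v)\le-1$ for $v\ne z_1$, and at most $\hat h_0(z_1)-2=-1$ for $v=z_1$.

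\medskip\noindent\emph{New vertices.}
Call the moment just before a new vertex $v$ flips its \emph{turn}. An edge of type (a) or (d) is charged precisely when its tail has been flipped and its head has not. The virtual edges entering $v$ are charged until $v$ flips, and the one leaving $b_5$ is uncharged until $b_5$ flips. An edge of type (c) leaving an unflipped vertex of $B_{2j-2}$ is uncharged when $H$ has the colouring $\sigma_jx$. Finally, the edge $z_Ta_{2j-1}$ becomes charged at the last step of run $j$. So, at the turn of $v$, all incoming edges are charged and all outgoing edges are uncharged. By \eqref{eq:balance}, its excess is $1$.

Also by \eqref{eq:balance}, the excess of $v$ is at most $-1$ in each of the following situations:
\begin{enumerate}[(A)]
\item all incoming edges are uncharged;
\item all outgoing edges and at least one incoming edge are uncharged.
\end{enumerate}
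We show that one of them holds at every moment other than the turn of $v$.

First let $v=a_{2j-1}$. Before its turn, all outgoing edges are uncharged. Until $B_{2j-2}$ starts to flip, the $f(v)\ge1$ incoming edges of type (d) are uncharged. From then until the turn of $v$, the edge $z_Tv$ is uncharged, since $z_T$ occurs only once in $Z$. So (B) holds. After $v$ flips, (A) holds as long as $z_T$ has not flipped again. When it does, $B_{2j-1}$ and $B_{2j}$ have been flipped entirely, so (B) holds from then on.

Now let $v\in B_i$ be any other new vertex. After it flips, (A) holds forever. If $v=a_0$, there is no moment before its turn. Otherwise, $v$ has an incoming edge of type (a) or (d) from its immediate predecessor in $Z'$, and this edge is uncharged before the turn of $v$. So (B) holds unless an outgoing edge of type (c) is charged. That can only happen if $i\in\{2,4\}$ and the last step of run $i/2$ has not yet been made. In that case, no vertex of $B_{i-1}\cup B_i$ has been flipped, and (A) holds.
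\end{proof}

\section{Unbounded weights---proof of Theorem~\ref{thm:exp}}
\label{sec:exp}

It is convenient to work with variables in $\{0,1\}$, which we call \emph{off} and \emph{on}. A \emph{quadratic function} is a multilinear polynomial of degree at most two with rational coefficients; squares are always reduced using $u^2=u$. A \emph{forced descent} of such a function is a sequence of assignments in which each step flips one variable and decreases the function, while every other flip from any of these assignments strictly increases it. We first show that descents of a certain form yield forced runs.

\begin{lemma}\label{lem:convert}
Let $Q$ be a quadratic function of two disjoint sets of variables $Y$ and $C$, with a forced descent of length $T$. Suppose that the descent splits into single flips in $C$ and pairs of consecutive flips which switch on a variable of $Y$ and then switch off another one. Then $S_\infty(n)\ge T$ for all $n\ge|Y|+2|C|+2$.
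\end{lemma}
\begin{proof}
Replace each $z\in C$ by two variables $z^+,z^-$, substituting $z=(1+z^+-z^-)/2$ in $Q$. Let $k$ be the number of variables of $Y$ which are on initially, and set
\[
\delta_z=z^++z^--1,\qquad\delta_Y=\sum_{u\in Y}u-k,\qquad\delta=\delta_Y+\sum_{z\in C}\delta_z .
\]
Add to $Q$ the penalty $M\big(\delta(\delta-1)+\delta_Y(\delta_Y-1)+\sum_z\delta_z(\delta_z-1)\big)$, where $M$ is a large integer. The penalty vanishes if at most one of the numbers $\delta_Y,\delta_z$ equals $1$ and the others are $0$. Otherwise it is at least $M$, so only flips which keep it zero need to be considered.

Start with $z^+=z$ and $z^-=1-z$. When $\delta=0$, such a flip either switches on a variable of $Y$, or moves some $z$ to $1/2$ and changes $Q$ by half as much as flipping $z$ did. When $\delta_z=1$, it completes or undoes this half-flip. When $\delta_Y=1$, it switches off a variable of $Y$. So the new function has a forced descent of length at least $T$.

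For large $M$, the term $M\delta^2$ makes the coefficient of every product of two distinct variables positive. Substitute $u=(1+x(u))/2$ and clear denominators. Up to a constant, the function becomes
\[
\sum_{\{u,v\}}w_{uv}x(u)x(v)+\sum_ug_ux(u)
\]
with integers $w_{uv}>0$ and $g_u$. Take the multigraph with multiplicities $w_{uv}$, and add two vertices of opposite colours joined by more than $\sum_u|g_u|$ edges. Join each $u$ by $|g_u|$ edges to the new vertex of colour $\sgn g_u$. The two new vertices always have negative excess, and flipping $u$ changes the function by $-2h_x(u)$. The descent is therefore a forced run. Leaves can be attached to one of the two new vertices as in the proof of Theorem~\ref{thm:main}.
\end{proof}

Fix positive integers $m$ and $R$, and put $s=m+2$ and $K=\binom{2m}m$. We build a counter with $R$ digits in base $K$. A \emph{word} is an element of $\{0,1\}^{2m}$ with exactly $m$ ones. For $\xi\in\{0,1\}^{2m}$, let $\val(\xi)=\sum_{c=1}^{2m}2^{c-1}\xi(c)$. Let $\bot$ and $\top$ be the words of least and greatest value. For a word $y\ne\bot$, let $y^-$ be the word of next smaller value, and set $\bot^-=\top$. For each word $y$, fix words
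\[
y=y^0=y^1,\ y^2,\ \dots,\ y^{s-1}=y^s=y^- ,
\]
each of which equals the preceding one or arises from it by switching on one coordinate and then switching off another, with no coordinate changed twice. Together with the intermediate strings, they form a shortest path from $y$ to $y^-$ for the Hamming distance $\dist$. We call it the \emph{route} of $y$.

There are three kinds of variables. The set $Y$ consists of $R$ \emph{rows} $\xi_1,\dots,\xi_R\in\{0,1\}^{2m}$. The set $C$ consists of \emph{path variables} $p_j^y$, for all words $y$ and $j\in[1,s]$, and of at most $7R$ \emph{markers}. The markers are the vertices of the digraph with arcs
\begin{gather*}
\mread_r\to\mopen_r\to\mclose_r\to\mclean_r\to\mdown_r\quad(r\le R),\qquad\mdown_1\to\mread_1,\\
\mread_r\to\mup_r\to\mread_{r+1},\qquad\mdown_{r+1}\to\mreset_r\to\mopen_r\quad(r<R).
\end{gather*}
In formulas, $\mup_R$ and $\mreset_R$ stand for $0$. A \emph{position} is a single marker or the pair of ends of an arc. Moving along an arc $u\to v$ takes two flips, through the positions $\{u\},\{u,v\},\{v\}$. We call these flips \emph{advances}, and their inverses \emph{retreats}.

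The intended sequence of flips is as follows. Initially all rows hold $\top$, and $\mread_1$ is the only variable of $C$ that is on. We advance through $\mup_1,\mread_2,\dots$ to $\mread_r$, where $r$ is least with $\xi_r\neq\bot$. Writing $y=\xi_r$, we then \emph{treat} row $r$:
\begin{enumerate}[(1)]
\item switch on $p_1^y$ and advance to $\mopen_r$;
\item for $j=2,\dots,s$, switch on $p_j^y$ and then move $\xi_r$ along the route from $y^{j-1}$ to $y^j$;
\item advance to $\mclean_r$, switch off $p_s^y,\dots,p_1^y$ in this order, and advance to $\mdown_r$.
\end{enumerate}
Next, for $r'=r-1,\dots,1$, we advance to $\mreset_{r'}$ and treat row $r'$ in the same way, turning its $\bot$ into $\top$. We then advance to $\mread_1$, having decreased the counter by one, and repeat. The sequence ends at $\mread_R$ with all rows equal to $\bot$, after at least $K^R-1$ flips. Note that whenever $\mread_r$, $\mreset_r$ or $\mopen_r$ is on, the rows $\xi_1,\dots,\xi_{r-1}$ all hold $\bot$.

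\begin{lemma}\label{lem:counter}
This sequence is a forced descent of some quadratic function.
\end{lemma}
\begin{proof}
Call an assignment \emph{legal} if it obeys the following rules, as all assignments in our sequence do.
\begin{itemize}
\item The markers that are on form a position.
\item The path variables that are on are $p_1^y,\dots,p_j^y$ for a single word $y$ and some $j\in[0,s]$, called the \emph{stage}.
\item The stage is $0$ if an $\mup$ or $\mdown$ marker is on, at most $1$ if a $\mread$ or $\mreset$ marker is on, at least $1$ if an $\mopen$ marker is on, and $s$ if a $\mclose$ marker is on.
\item Each row $\xi_r$ has $m$ ones, or possibly $m+1$ if $\mopen_r$ is on.
\item If $\mup_r$ is on, then $\xi_r=\bot$. If $\mread_r$ is on, then $p_1^\bot$ is off.
\end{itemize}
Let $\mu$ be the sum of all markers, $P_j=\sum_yp_j^y$ and $\delta_r=\sum_c\xi_r(c)-m$. Let $\Pi$ be the sum of the products $uv$ over pairs of distinct non-adjacent markers and of all the polynomials
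\begin{gather*}
(\mu-1)(\mu-2),\qquad p_{j+1}^y(1-p_j^y),\qquad(\mup_r+\mdown_r)P_1,\qquad(\mread_r+\mreset_r)P_2,\\
(P_1-\mopen_r)(P_1-1),\qquad(P_s-\mclose_r)(P_s-1),\qquad\delta_r(\delta_r-\mopen_r),\\
\mup_r\dist(\xi_r,\bot),\qquad\mread_r\,p_1^\bot .
\end{gather*}
Each term is quadratic and takes non-negative integer values, and $\Pi$ vanishes exactly on legal assignments. Our function is $Q=M\Pi+Q_1+Q_2+Q_3$, where $M$ is chosen last, so large that every flip from a legal to an illegal assignment increases $Q$. From now on we only consider flips between legal assignments.

Put $\Lambda=s+2$. Choose positive integers $\alpha_1,\dots,\alpha_R$ and an integer-valued function $\Phi$ on positions such that every advance decreases $\Phi$ by at least $\Lambda$, with two modifications:
\begin{itemize}
\item the advance from $\{\mread_r\}$ to $\{\mread_r,\mopen_r\}$ may increase $\Phi$, but by at most $\alpha_r-\Lambda$;
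\item the advance from $\{\mreset_r\}$ to $\{\mreset_r,\mopen_r\}$ decreases $\Phi$ by at least $4^m\alpha_r+\Lambda$.
\end{itemize}
To do so, assign values backwards along the digraph, first from $\mread_R$ to $\mread_1$, and then from $\mdown_1$ to $\{\mread_1,\mopen_1\}$. Choose $\alpha_1$ large, continue backwards from $\{\mreset_1,\mopen_1\}$ through $\mdown_2$ to $\{\mread_2,\mopen_2\}$, choose $\alpha_2$, and so on. Since positions have at most two elements, $\Phi$ extends to a quadratic function of the markers.

For each word $y$ and $j\in[1,s]$, define the affine function
\[
\lambda_j^y(\xi)=j\dist(\xi,y^j)-(j-1)\dist(\xi,y^{j-1})+c_j^y ,
\]
where the constant $c_j^y$ makes $\lambda_j^y(\bot)=0$. Set
\begin{align*}
Q_1&=\Phi+\sum_r\alpha_r\Big((1-\mopen_r)\val(\xi_r)+\mopen_r\sum_y\val(y^-)\,p_1^y\Big),\\
Q_2&=\sum_r\mclean_r\sum_{y,j}p_j^y,\\
Q_3&=\sum_r\varepsilon^r\sum_{y,j}p_j^y\Big(\lambda_j^y(\xi_r)-(\mread_r+\mreset_r+\mopen_r)\big(\lambda_j^y(y^{j-1})+\tfrac12\big)\Big).
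\end{align*}
Here $\varepsilon>0$ is rational and so small that $|Q_3|<1/2$ everywhere and $\sum_{i\ge1}\varepsilon^i\max_{y,j,\xi}|\lambda_j^y(\xi)|<1/2$. Fix an assignment in our sequence. We examine each kind of flip.

\medskip\noindent\emph{Markers.}
We claim that advances decrease $Q$ and retreats increase it. Flipping a marker changes $Q_2+Q_3$ by less than $\Lambda$, and it changes $Q_1-\Phi$ only if the marker is some $\mopen_r$. Switching on $\mopen_r$ from $\mread_r$ or $\mreset_r$ requires stage $1$, where the word in use is $y=\xi_r$. It changes $Q_1-\Phi$ by $\alpha_r(\val(y^-)-\val(y))$. This is at most $-\alpha_r$ at $\mread_r$, where $y\ne\bot$, and at most $4^m\alpha_r$ at $\mreset_r$. In both cases $Q_1$ drops by at least $\Lambda$, and the inverse flip raises it by as much. The other flips of $\mopen_r$ take place with $\mclose_r$ on. Then $\xi_r=y^-$, so $Q_1-\Phi$ does not change. The claim now follows from the choice of $\Phi$.

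\medskip\noindent\emph{Rows.}
A coordinate of $\xi_r$ can flip only while $\mopen_r$ is on. At stage $j$, the function $Q$ then depends on $\xi_r$ only through
\[
\varepsilon^r\sum_{i\le j}\lambda_i^y(\xi_r)=\varepsilon^rj\dist(\xi_r,y^j)+\text{const}.
\]
If $\xi_r=y^j$, all its flips increase $Q$. Otherwise, since the row must keep $m$ or $m+1$ ones, the next flip of the route decreases $Q$ and all others increase it.

\medskip\noindent\emph{Path variables.}
The rules fix the stage at every position with two markers, and also at $\mup_r$, $\mdown_r$ and $\mclose_r$. At $\mclean_r$, the term $Q_2$ outweighs $Q_3$, so lowering the stage decreases $Q$ and raising it increases $Q$. At $\mread_r$, $\mreset_r$ or $\mopen_r$, switching on $p_j^y$ leaves $Q_1+Q_2$ unchanged, as $p_1^y$ cannot flip at $\mopen_r$. The rows below $r$ hold $\bot$, so $Q$ changes by
\[
\varepsilon^r\big(\lambda_j^y(\xi_r)-\lambda_j^y(y^{j-1})-\tfrac12\big)+\eta,\qquad|\eta|<\varepsilon^r/2 ,
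\]
where $\eta$ comes from the rows above $r$. This is negative if $\lambda_j^y(\xi_r)\le\lambda_j^y(y^{j-1})$ and positive otherwise. The difference $\lambda_j^y(\xi)-\lambda_j^y(y^{j-1})$ equals $\dist(\xi,y^{j-1})$ if $j=1$, and also if $\xi$ lies on the route no later than $y^{j-1}$. It is non-positive if $\xi$ lies on the route between $y^{j-1}$ and $y^j$. Hence, at these three positions, lowering the stage increases $Q$. Switching on $p_j^y$ decreases $Q$ if $\xi_r=y^{j-1}$, and increases it otherwise.

\medskip
It remains to combine these facts. At positions with two markers, and at $\mup_r$, $\mdown_r$ and $\mclose_r$, the only decreasing flip is the unique advance; if $\mopen_r$ is on there, then $\xi_r=y^j$. At $\mclean_r$, the stage falls to $0$, and only then is the advance legal. At $\mread_r$ or $\mreset_r$ in stage $0$, the only decreasing flip switches on $p_1^{\xi_r}$, except at $\mread_r$ with $\xi_r=\bot$. In that case this flip is illegal, and the only decreasing flip is the advance towards $\mup_r$, or there is none if $r=R$. In stage $1$, the only decreasing flip is the advance towards $\mopen_r$. At $\mopen_r$ in stage $j$, the row moves if $\xi_r\ne y^j$, and the stage rises if $\xi_r=y^j$ and $j<s$. The advance is legal only in stage $s$, when $\xi_r=y^{s-1}=y^s$. In every case the decreasing flip is the intended one, and all other flips strictly increase $Q$.
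\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Again by Lemma~\ref{lem:easy}, it suffices to bound $S_\infty(n)$ from below. The descent of Lemma~\ref{lem:counter} has the form required in Lemma~\ref{lem:convert}, with $|Y|=2mR$ and $|C|\le7R+sK$. Take
\[
m=\Big\lfloor\frac{\log_2n}{4}\Big\rfloor,\qquad R=\Big\lfloor\frac{n-2sK-2}{2m+14}\Big\rfloor .
\]
Then $|Y|+2|C|+2\le n$, so $S_\infty(n)\ge K^R-1$. Since $4^m/(2m+1)\le K\le\sqrt n$, we conclude that
\[
\log_2K^R\ge R\big(2m-\log_2(2m+1)\big)=n-O\Big(\frac{n\log\log n}{\log n}\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} C.~H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem{FKW} S.~Frischknecht, B.~Keller and R.~Wattenhofer, \emph{Convergence in (social) influence networks}, Distributed Computing (DISC 2013), Lecture Notes in Comput. Sci. \textbf{8205}, Springer, 2013, 433--446.

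\bibitem{GM} E.~Goles and S.~Mart\'inez, \emph{Exponential transient classes of symmetric neural networks for synchronous and sequential updating}, Complex Systems \textbf{3} (1989), 589--597.

\bibitem{GO} E.~Goles and J.~Olivos, \emph{Periodic behaviour of generalized threshold functions}, Discrete Math. \textbf{30} (1980), 187--189.

\bibitem{GFP} E.~Goles-Chacc, F.~Fogelman-Souli\'e and D.~Pellegrin, \emph{Decreasing energy functions as a tool for studying threshold networks}, Discrete Appl. Math. \textbf{12} (1985), 261--277.

\bibitem{HakenLuby} A.~Haken and M.~Luby, \emph{Steepest descent can take exponential time for symmetric connection networks}, Complex Systems \textbf{2} (1988), 191--196.

\bibitem{HL} I.~Hartarsky and L.~Lichev, \emph{The maximal running time of hypergraph bootstrap percolation}, arXiv:2208.13489 (2022).

\bibitem{Hop} J.~J. Hopfield, \emph{Neural networks and physical systems with emergent collective computational abilities}, Proc. Natl. Acad. Sci. USA \textbf{79} (1982), 2554--2558.

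\bibitem{KPW} B.~Keller, D.~Peleg and R.~Wattenhofer, \emph{How even tiny influence can have a big impact!}, Fun with Algorithms (FUN 2014), Lecture Notes in Comput. Sci. \textbf{8496}, Springer, 2014, 252--263.

\bibitem{MT} B.~Monien and T.~Tscheuschner, \emph{On the power of nodes of degree four in the local max-cut problem}, Algorithms and Complexity (CIAC 2010), Lecture Notes in Comput. Sci. \textbf{6078}, Springer, 2010, 264--275.

\bibitem{PW} P.~A. Papp and R.~Wattenhofer, \emph{Stabilization time in minority processes}, 30th International Symposium on Algorithms and Computation (ISAAC 2019), LIPIcs \textbf{149}, 2019.

\bibitem{PS} S.~Poljak and M.~S\r{u}ra, \emph{On periodical behaviour in societies with symmetric influences}, Combinatorica \textbf{3} (1983), 119--121.

\bibitem{PT} S.~Poljak and D.~Turz\'ik, \emph{On pre-periods of discrete influence systems}, Discrete Appl. Math. \textbf{13} (1986), 33--39.

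\bibitem{SY} A.~A. Sch\"affer and M.~Yannakakis, \emph{Simple local search problems that are hard to solve}, SIAM J. Comput. \textbf{20} (1991), 56--87.

\end{thebibliography}

\end{document}
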